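\documentclass[a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\bo}{\boldsymbol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title[Synchronization via barycentres]{A short proof of the synchronization criterion for networks of globally coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S\'elley and Tanzi found a finite dimensional criterion for the exponential stability of completely synchronized states in a network of mean-field coupled clusters of circle maps. We give a short proof of it. Once each cluster is written as its barycentre plus a centred fluctuation, Taylor's formula reduces the theorem to the scalar inequality $V'\le\lambda V(1+CV)$. The argument is self-contained, has no separate cases, and gives the optimal rate of convergence.
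\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a large population of globally coupled maps, a unit feels the others only through their distribution. In the thermodynamic limit this distribution becomes the state of the population, and it evolves under a nonlinear map on probability measures, the \emph{self-consistent transfer operator}; see \cite{T22} for a survey. This note concerns networks of $N$ such populations, called \emph{clusters}, and the question of when each of them collapses to a point.

\subsection{Synchronization}
For one cluster with strong diffusive coupling, convergence to a moving Dirac mass was proved in \cite{SB16,BKST18}. Several populations in continuous time are treated in \cite{BBK}. The general criterion for maps is the main theorem of S\'elley and Tanzi \cite[Theorem 3.1]{ST}. On $N$-tuples of Dirac masses the operator reduces to a map $G$ of $\T^N$. If an invariant set $X$ attracts uniformly under $G$, and an infinitesimal spread inside each cluster is contracted along $X$, then concentrated states near $X$ converge exponentially fast to the Dirac states over $X$.

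The only earlier proof known to us is the original one. It compares the maps driving the clusters, and separately their derivatives, with those of a synchronized state. It then builds a trapping neighbourhood of $X$ from a chain of small constants and shows that the supports shrink inside it. A second pass deals with hypotheses that hold only for an iterate of $G$.\footnote{We refer throughout to the arXiv version of \cite{ST}. Its Steps 3 and 4 show that the supports stay near $X$ and that their diameters decay exponentially. The exponential approach to $X$ itself takes one more estimate, which is not written out there.}

\subsection{Barycentres and fluctuations}
We write the positions of the units as $\bo x+\bo u$, where $\bo x$ lists the barycentres of the clusters and $\bo u$ is a random vector of mean zero. Because its mean is zero, $\bo u$ does not affect the mean field to first order. Up to a quadratic error, therefore, $\bo x$ follows $G$ and $\bo u$ is multiplied by a diagonal matrix. The two hypotheses of the theorem then contract the two terms of
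\[
V=d(\bo x,X)+\|\bo u\|.
\]
One inequality for $V$ gives confinement near $X$, shrinking of the supports and convergence to $X$ at the same time. It also gives the best possible rate, which is left unspecified in \cite{ST}.

The ingredients have a history. Expanding around the mean is the starting point of the order parameter expansion in the physics literature \cite{DDCM04}. The centre of mass is used in \cite{SB16} for coupled doubling maps. The growth rates of our diagonal matrices are the split, or evaporation, exponents of \cite{K94,PPM01}. Replacing measures by random variables is standard in mean-field theory \cite{Sz91}; for coupled maps see \cite{ScT26}. Our contribution is to observe that, put together, they prove the nonlinear criterion of \cite{ST} in a few lines. No result from these works is used below.

\subsection{Organization of the paper}
Sect.~\ref{Sec:Setup} fixes the notation. Sect.~\ref{Sec:Stab} contains the theorem, its proof, and two examples showing that the statement is sharp.

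\section{Setup}\label{Sec:Setup}

\subsection{The self-consistent transfer operator}
The model is that of \cite{ST}. Let $\T=\R/\Z$, and let $f_i:\T\to\T$ and $h_{ij}:\T^2\to\R$, $1\le i,j\le N$, be of class $C^2$. A \emph{state} is an $N$-tuple $\bo\mu=(\mu_1,\dots,\mu_N)$ of Borel probability measures on $\T$. It evolves by
\[
(\mc F\bo\mu)_i:=(F_{\bo\mu,i})_*\mu_i,\qquad
F_{\bo\mu,i}(z):=f_i\Big(z+\sum_{j=1}^N\int h_{ij}(z,w)\,d\mu_j(w)\Big).
\]
States are compared in the Wasserstein distance
\[
d_W(\bo\mu,\bo\nu):=\max_i\,\sup\Big\{\int\varphi\,d(\mu_i-\nu_i):\ \varphi:\T\to\R\text{ is $1$-Lipschitz}\Big\}.
\]
We put $\supp\bo\mu:=\prod_i\supp\mu_i$. The notation $|\supp\bo\mu|_\infty<\epsilon$ means that each $\supp\mu_i$ lies in an arc of length less than $\epsilon$.

\subsection{Synchronized states}
For $\bo x\in\T^N$ let $\delta_{\bo x}:=(\delta_{x_1},\dots,\delta_{x_N})$. The \emph{completely synchronized states} over a nonempty set $X\subset\T^N$ form the set $\mc S_X:=\{\delta_{\bo x}:\bo x\in X\}$. We let $d$ be the distance on $\T^N$ induced by any fixed norm on $\R^N$, and $B_R(X):=\{\bo y:d(\bo y,X)<R\}$.

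The constants implied by $\mc O(\cdot)$ may depend on the model and on the data in the hypotheses of Theorem~\ref{Thm:Main}, but never on a state or a point. Between points of a torus, $a=b+\mc O(t)$ means that their distance is $\mc O(t)$. Taylor's formula is applied to lifts.

\subsection{States as random vectors}
A random point $\bo\xi$ of $\T^N$ \emph{has state} $\bo\mu$ if each $\xi_i$ has law $\mu_i$. In that case $(F_{\bo\mu,i}(\xi_i))_{i=1}^N$ has state $\mc F\bo\mu$. For a bounded random vector $\bo v$ in $\R^N$ put $\|\bo v\|:=\max_i\|v_i\|_{L^\infty}$. If $\bo y\in\T^N$ and $\bo y+\bo v$ has state $\bo\mu$, then
\begin{equation}\label{Eq:dW}
d_W(\bo\mu,\mc S_X)\le d_W(\bo\mu,\delta_{\bo y})+d_W(\delta_{\bo y},\mc S_X)\le\|\bo v\|+\mc O(d(\bo y,X)).
\end{equation}

\begin{definition}
A \emph{centred pair} for $\bo\mu$ is a point $\bo x\in\T^N$ together with a bounded random vector $\bo u$ such that $\E\bo u=0$ and $\bo x+\bo u$ has state $\bo\mu$. Its \emph{size} is $V:=d(\bo x,X)+\|\bo u\|$.
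\end{definition}

\begin{remark}\label{Rem:Start}
If $|\supp\bo\mu|_\infty<\epsilon$ and $\supp\bo\mu\subset B_R(X)$, then $\bo\mu$ has a centred pair of size at most $R+\mc O(\epsilon)$. Indeed, lift each $\mu_i$ to a real interval of length less than $\epsilon$, let $\eta_i$ have the lifted law, and take $x_i=\E\eta_i \bmod 1$ and $u_i=\eta_i-\E\eta_i$. Then $\|\bo u\|\le\epsilon$, and $x_i$ is within $\epsilon$ of $\supp\mu_i$.
\end{remark}

\section{Stability of completely synchronized states}\label{Sec:Stab}

\subsection{The criterion}
Define $G:\T^N\to\T^N$ and $g_i:\T^N\to\R$ by
\[
G(\bo x)_i:=F_{\delta_{\bo x},i}(x_i),\qquad g_i(\bo x):=F_{\delta_{\bo x},i}'(x_i),
\]
so that $\mc F\delta_{\bo x}=\delta_{G(\bo x)}$. Let $A_n(\bo x)$ be the diagonal matrix with $i$-th entry $\prod_{j=0}^{n-1}g_i(G^j\bo x)$, and let $A_0$ be the identity. The maps $G$ and $A_n$ are $C^1$ on $\T^N$, hence bounded and Lipschitz.

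\begin{theorem}[S\'elley--Tanzi, with the optimal rate]\label{Thm:Main}
Let $X\subset\T^N$ satisfy $G(X)\subset X$. Suppose that, for some $\lambda\in(0,1)$, $n_0\ge1$ and $\rho>0$,
\begin{itemize}
\item[1)] $d(G^{n_0}\bo x,X)\le\lambda\,d(\bo x,X)$ for all $\bo x\in B_\rho(X)$;
\item[2)] $\big|\prod_{j=0}^{n_0-1}g_i(G^j\bo x)\big|\le\lambda$ for all $\bo x\in X$ and all $i$.
\end{itemize}
Put $\Lambda:=\lambda^{1/n_0}$. Then there exist $R,\epsilon,K>0$ such that every state with $|\supp\bo\mu|_\infty<\epsilon$ and $\supp\bo\mu\subset B_R(X)$ satisfies
\[
d_W(\mc F^n\bo\mu,\mc S_X)\le K\Lambda^n\qquad\text{for all }n\ge0.
\]
\end{theorem}

\begin{proof}
{\bf Step 1} (Expansion). Let $(\bo x,\bo u)$ be a centred pair for a state $\bo\mu$, with $s:=\|\bo u\|\le1$. We claim that for $0\le n\le n_0$ there is a random vector $\bo r_n$ such that
\begin{equation}\label{Eq:Expansion}
G^n\bo x+A_n(\bo x)\bo u+\bo r_n\ \text{ has state }\ \mc F^n\bo\mu,\qquad\|\bo r_n\|=\mc O(s^2).
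\end{equation}
Take $\bo r_0=0$. Given \eqref{Eq:Expansion} for some $n<n_0$, write $\bo\nu=\mc F^n\bo\mu$, $\bo y=G^n\bo x$ and $\bo v=A_n(\bo x)\bo u+\bo r_n$. Then $\|\bo v\|=\mc O(s)$, whereas $\E\bo v=\E\bo r_n=\mc O(s^2)$. So, uniformly in $z\in\T$,
\begin{align*}
\int h_{ij}(z,w)\,d\nu_j(w)=\E\,h_{ij}(z,y_j+v_j)
&=h_{ij}(z,y_j)+\partial_2h_{ij}(z,y_j)\,\E v_j+\mc O(s^2)\\
&=h_{ij}(z,y_j)+\mc O(s^2).
\end{align*}
As $f_i$ is Lipschitz, $F_{\bo\nu,i}=F_{\delta_{\bo y},i}+\mc O(s^2)$ on $\T$. The second derivative of $F_{\delta_{\bo y},i}$ is bounded uniformly in $\bo y$, so
\[
F_{\bo\nu,i}(y_i+v_i)=G(\bo y)_i+g_i(\bo y)v_i+\mc O(s^2)
=\big(G^{n+1}\bo x+A_{n+1}(\bo x)\bo u\big)_i+\mc O(s^2).
\]
The left-hand side has law $(\mc F\bo\nu)_i$, which proves \eqref{Eq:Expansion} for $n+1$.

\medskip
{\bf Step 2} (Contraction). Suppose that $(\bo x,\bo u)$ has size $V<\min\{1,\rho\}$. By \eqref{Eq:Expansion},
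\[
\bo x':=G^{n_0}\bo x+\E\bo r_{n_0},\qquad \bo u':=A_{n_0}(\bo x)\bo u+\bo r_{n_0}-\E\bo r_{n_0}
\]
is a centred pair for $\mc F^{n_0}\bo\mu$. By 1), $d(\bo x',X)\le\lambda\,d(\bo x,X)+\mc O(V^2)$. Since $A_{n_0}$ is Lipschitz, 2) bounds the moduli of the entries of $A_{n_0}(\bo x)$ by $\lambda+\mc O(V)$, whence $\|\bo u'\|\le\lambda\|\bo u\|+\mc O(V^2)$. Adding, we find a constant $C$ such that the new pair has size
\begin{equation}\label{Eq:Key}
V'\le\lambda V(1+CV).
\end{equation}

It remains to iterate. Fix $0<a<\min\{1,\rho\}$ with $\theta:=\lambda(1+Ca)<1$. For $R$ and $\epsilon$ small, Remark~\ref{Rem:Start} gives the initial state a centred pair of size $V_0\le a$. Then \eqref{Eq:Key} yields centred pairs $(\bo x^{(k)},\bo u^{(k)})$ for $\mc F^{kn_0}\bo\mu$ of sizes $V_k\le a\theta^k$, and hence
\[
V_k\le a\lambda^k\prod_{j\ge0}(1+Ca\theta^j)=\mc O(\lambda^k).
\]
For $n=kn_0+q$ with $0\le q<n_0$, apply \eqref{Eq:Expansion} at time $q$ to the $k$-th pair, and then \eqref{Eq:dW}. Since $G^q$ is Lipschitz and maps $X$ into $X$,
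\[
d_W(\mc F^n\bo\mu,\mc S_X)=\mc O\big(\|\bo u^{(k)}\|+d(G^q\bo x^{(k)},X)\big)=\mc O(V_k)=\mc O(\Lambda^n).\qedhere
\]
\end{proof}

\begin{remark}\label{Rem:U}
In \cite{ST}, condition 1) is imposed on an open set $U\supset X$ with $G(U)\subset U$. We do not need $U$ to be invariant, only to contain some $B_\rho(X)$, and this is automatic when $X$ is closed. The same inclusion is taken for granted in Step 2 of the proof in \cite{ST}. It has to be read as part of the hypothesis, because without it the statement is false (Example~\ref{Ex:Open}).
\end{remark}

\subsection{Sharpness}
The two examples below have $N=1$ and play no part in the proof.

\begin{example}
The rate $\Lambda=\lambda^{1/n_0}$ cannot be lowered. Take $h=0$, $X=\{0\}$, and a smooth $f$ with $f(z)=\Lambda z$ near $0$. Conditions 1) and 2) hold, and $d_W(\mc F^n\delta_z,\mc S_X)=\Lambda^n|z|$ for all small $z$.
\end{example}

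\begin{example}\label{Ex:Open}
If $X$ is not closed, an arbitrary invariant open set $U\supset X$ cannot replace $B_\rho(X)$. Let
\[
f(z)=z+\frac{\sin 4\pi z}{8\pi},\qquad h(z,w)=\frac{\sin2\pi(w-z)}{2\pi},\qquad X=U=\big(0,\tfrac12\big).
\]
Here $G=f$ is an increasing diffeomorphism fixing the multiples of $\frac14$, so $G(X)=X$. The inequality in 1) reads $0\le0$ on $U$, and 2) holds because $g\equiv0$. Yet $G^nz\to-\frac14$ for every $z\in(-\frac14,0)$, however close to $X$. For these points $d_W(\mc F^n\delta_z,\mc S_X)\to\frac14$.
\end{example}

\end{document}
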